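\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}

\title{Controlled Reflected SDEs and Backward SPDEs:\\ the Neumann Problem by Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bayraktar and Qiu identified the value function of a controlled reflected diffusion with random coefficients as the solution of a Neumann problem for a backward stochastic partial differential equation (BSPDE). We give a short, self-contained proof of their theorem. The BSPDE is compared with a heat equation of large diffusivity, and the error is a strict contraction. This yields existence and uniqueness and, in a stronger norm, the regularity needed for verification. The common noise coefficient need not vanish at the boundary. Two slips in the printed statement are corrected, and counterexamples show that it fails without either correction.
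\end{abstract}

\noindent\textbf{MSC:} 93E20, 60H15.\quad
\textbf{Keywords:} reflected SDE, backward SPDE, Neumann problem, Cordes condition.

\section{Introduction}

Fix $T,b>0$ and let $W$ and $B$ be independent $m$-dimensional Brownian motions. Write $\{\sF_t\}$ for the augmented filtration of $W$ and $\{\bar\sF_t\}$ for that of $(W,B)$. Starting from $x\in[0,b]$ at time $s$, the state follows the reflected stochastic differential equation (SDE)
\begin{equation}\label{state}
\left\{\begin{aligned}
&dX_t=\beta_t(X_t,\theta_t)\,dt+\sigma_t(X_t)\,dW_t+\bar\sigma_t(X_t)\,dB_t+dL_t-dU_t,\\
&X_s=x,\qquad 0\le X_t\le b,\qquad \int_s^T X_t\,dL_t=\int_s^T(b-X_t)\,dU_t=0,
\end{aligned}\right.
\end{equation}
where $L$ and $U$ are continuous, adapted, nondecreasing and start from zero. A control $\theta$ is \emph{admissible} if it is $\{\bar\sF_t\}$-progressive, takes values in a given set $\Theta\subset\bR^d$, and \eqref{state} has a unique solution. Its cost from time $t\ge s$ onward is
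\begin{equation}\label{cost}
J_t(\theta)=E\left[\int_t^T f_r(X_r,\theta_r)\,dr-\int_t^T g_r(X_r)\,dL_r+\int_t^T g_r(X_r)\,dU_r+G(X_T)\,\Big|\,\bar\sF_t\right],
\end{equation}
and the \emph{value function} at $(s,x)$ is $\essinf_\theta J_s(\theta)$. The coefficients may depend on the path of $W$, while $B$ supplies the ellipticity:
\begin{itemize}
\item[$(\cA0)$] $\beta,\sigma,\bar\sigma,f,g$ are jointly $\{\sF_t\}$-predictable in $(\omega,t)$ and Borel in their other arguments, and $G$ is $\sF_T\otimes\mathcal B(\bR)$-measurable.
\item[$(\cA1)$] $|\bar\sigma_t(x)|^2\ge\kappa$ for a constant $\kappa>0$.
\end{itemize}
Put $a=|\sigma|^2+|\bar\sigma|^2$ and $\bH_t(x,p)=\inf_{\theta\in\Theta}\{\beta_t(x,\theta)p+f_t(x,\theta)\}$. The associated stochastic Hamilton--Jacobi--Bellman equation is
\begin{equation}\label{HJB}
\left\{\begin{aligned}
&-du_t=\left[\tfrac12a_tD^2u_t+\sigma_tD\psi_t+\bH_t(\cdot,Du_t)\right]dt-\psi_t\,dW_t\quad\text{on }[0,b],\\
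&Du_t(0)=g_t(0),\qquad Du_t(b)=g_t(b),\qquad u_T=G.
\end{aligned}\right.
\end{equation}

Bayraktar and Qiu \cite{BQ} showed that \eqref{HJB} has a unique strong solution, that this solution has one further derivative, and that it gives the value function and an optimal feedback. Their a priori estimates rest on the It\^o formula in a Gelfand triple. Existence comes from deterministic Neumann theory and the method of continuity. The further derivative comes from the Dirichlet theory of Du and Tang \cite{DT}. Verification uses an It\^o--Wentzell formula obtained by Sobolev extension and mollification.

None of these tools is used here. We write the drift in \eqref{HJB} as $\nu D^2u+h$, with $\nu$ a large constant, and take $h$ as the unknown. For given $h$, the cosine coefficients of $u$ solve uncoupled scalar equations, and It\^o's formula bounds the pair $(\nu D^2u,\sqrt\nu D\psi)$ by $h$ \emph{with constant one}. The principal part of the error is the scalar product of this pair with a vector of squared length
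\[
\Big(\frac a{2\nu}-1\Big)^2+\frac{|\sigma|^2}{\nu}=1-\frac{|\bar\sigma|^2}{\nu}+\frac{a^2}{4\nu^2},
\]
which is less than one for large $\nu$, by $(\cA1)$. Banach's theorem then gives existence and uniqueness, and the same inequality gives the further derivative. For verification we apply the ordinary product rule to the Bernstein polynomials of $u$.

Stochastic Hamilton--Jacobi--Bellman equations go back to Peng \cite{Peng}, and the drift control problem in \cite{BQ} is motivated by \cite{AHS}. The Neumann problem has since been studied with singular terminal data \cite{EQW} and, for games, in the viscosity sense \cite{BLL}. We know of no other proof of the theorem of \cite{BQ}.

Solving a nondivergence equation by showing that it is near the Laplacian or the heat operator is the method of Cordes \cite{Cordes} and Campanato \cite{Camp}. Dokuchaev used conditions of this type for parabolic equations \cite{Dok97} and forward SPDEs \cite{Dok05}, and he studied second-order energy estimates for backward SPDEs in \cite{Dok06}. Contraction arguments for BSPDEs appear in \cite{HP} for semilinear evolution equations and in \cite{DM} for small perturbations of the leading coefficients. Energy estimates frequency by frequency appear in \cite{LTY}, and exponential weights in time are standard for backward SDEs \cite{EPQ}. The It\^o--Wentzell formula is classical \cite{Kunita}, as is the device of proving chain rules by polynomial approximation. The point added here is that, once $\nu$ is large, $(\cA1)$ is itself a Cordes condition for the pair $(D^2u,D\psi)$.

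Section 2 states the theorem and compares it with the printed version. Section 3 constructs the strong solution, for the general nonlinear equations also treated in \cite{BQ}. Section 4 proves regularity and verification. The appendix contains a counterexample concerning the hypotheses and plays no part in the proof.

\section{Preliminaries and main result}

\subsection{Notation and strong solutions}

The symbol $D$ denotes differentiation in $x$, and $H^k$ is the Sobolev space $H^{k,2}([0,b])$. We write $\|\cdot\|$ for the norm of $H^0=L^2([0,b])$, and $H^1_0$ for the functions in $H^1$ that vanish at $0$ and $b$. Functions said to have a derivative in $L^2$ or $L^\infty$ are understood to be absolutely continuous. Recall that $H^{k+1}$ embeds continuously in $C^k([0,b])$.

For a Hilbert space $V$, let $\cL^2(V)$ consist of the $\{\sF_t\}$-predictable processes with $E\int_0^T\|\phi_t\|_V^2\,dt<\infty$. Let $\cS^2(V)$ consist of the predictable c\`adl\`ag processes with $E\sup_t\|\phi_t\|^2_V<\infty$. Set
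\[
\cH^k=\big(\cS^2(H^k)\cap\cL^2(H^{k+1})\big)\times\cL^2(H^k),\qquad \cV=\cS^2(H^1)\cap\cL^2(H^2),
\]
where the second component of a pair in $\cH^k$ is $\bR^m$-valued.

\begin{defn}
A \emph{strong solution} of \eqref{HJB} is a pair $(u,\psi)\in\cH^1$ that satisfies the Neumann conditions for a.e.\ $(\omega,t)$ and, almost surely,
\[
u_t=G+\int_t^Tq_r\,dr-\int_t^T\psi_r\,dW_r\quad\text{in }H^0,\qquad 0\le t\le T,
\]
where $q$ is the bracket in \eqref{HJB}. The same definition applies to the other BSPDEs below.
\end{defn}

All drifts below lie in $\cL^2(H^0)$. By density, this definition therefore agrees with the one in \cite{BQ}, where the equation is tested against $C_c^\infty((0,b))$.

\subsection{Assumptions and the main theorem}

\begin{itemize}
\item[$(\cA2)$] $|\sigma|,|\bar\sigma|,|D\sigma|,|D\bar\sigma|\le K$ and $|D\beta|\le\Lambda$ for constants $K,\Lambda$, and $\beta_\cdot(0,\theta)\in\cL^2(\bR)$ for each $\theta$.
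\item[$(\cA^*)$]
(i) There are $\cG$ and $\sG\in\cL^2(H^0)$ with $(g,\cG)\in\cH^1$ and $-dg_t=\sG_t\,dt-\cG_t\,dW_t$. Moreover $G\in L^2(\Omega,\sF_T;H^2)$ and $DG-g_T\in H^1_0$ a.s.

(ii) $|\bH_t(x,p)-\bH_t(x,p')|\le K_0|p-p'|$ for a constant $K_0$, and $\bH(\cdot,Dv)\in\cL^2(H^1)$ for every $v\in\cV$.

(iii) The infimum defining $\bH_t(x,p)$ is attained at $\Pi_t(x,p)\in\Theta$, where $\Pi$ is measurable as in $(\cA0)$. For every $v\in\cV$ and every $(s,x)$, equation \eqref{state} with drift $\beta_t(X_t,\Pi_t(X_t,v_t(X_t)))$ has a unique solution.
\end{itemize}

\begin{thm}\label{main}
Assume $(\cA0)$, $(\cA1)$, $(\cA2)$ and $(\cA^*)$. Then \eqref{HJB} has a unique strong solution $(u,\psi)$, and $(u,\psi)\in\cH^2$. For every initial pair $(s,x)$ and every admissible $\theta$,
\[
u_t(X_t)\le J_t(\theta)\quad\text{a.s.},\qquad s\le t\le T.
\]
Equality holds for the admissible control $\theta^*_t=\Pi_t(X^*_t,Du_t(X^*_t))$, where $X^*$ solves \eqref{state} with drift $\beta_t(X^*_t,\Pi_t(X_t^*,Du_t(X^*_t)))$. In particular, $u$ is the value function and $\theta^*$ is optimal.
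\end{thm}

This is \cite[Theorem 2.1]{BQ} without its hypothesis $\sigma_t(0)=\sigma_t(b)=0$. The verification there is written for $s=0$, and for that case (iii) is needed only at $s=0$. The next two remarks explain the two corrections made to the printed statement.

\begin{rmk}[The sign at the lower barrier]
In \cite{BQ} the cost contains $+g\,dL$, which is incompatible with $Du_t(0)=g_t(0)$. For example, take $\beta=f=0$, $\sigma=0$, $|\bar\sigma|=1$, $g=1$ and $G(x)=x$. Then $u_t(x)=x$ solves \eqref{HJB}, but the printed cost is $E[L_T+U_T+X_T]=x+2EL_T>x$.

We have kept the BSPDE and changed the sign in \eqref{cost}. To keep the printed cost instead, apply Theorem \ref{main} with $(2x/b-1)g_t(x)$ in place of $g_t(x)$. The condition at zero then reads $Du_t(0)=-g_t(0)$. The two versions coincide when $g_t(0)=0$, as in \cite[Example 2.1]{BQ}.
\end{rmk}

\begin{rmk}[The argument of the Hamiltonian]\label{rem-H}
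Condition (ii) is stated in the form in which the proof in \cite{BQ} uses it. That proof needs $\bH$ and $D\bH$ to be square integrable along the \emph{gradient} of a function in $\cV$, and it applies the chain rule there. The printed hypothesis has $v$ in place of $Dv$. Taken literally, it does not imply $(u,\psi)\in\cH^2$; see the appendix.

No valid case is lost by this correction. Our proof uses the second half of (ii) only for $v=0$ and $v=u$. For $v=u$ it follows from the printed hypothesis whenever $(u,\psi)\in\cH^2$, because then $Du\in\cV$.
\end{rmk}

\section{Strong solutions of general nonlinear BSPDEs}

Consider
\begin{equation}\label{general}
\left\{\begin{aligned}
&-du_t=\left[\tfrac12a_tD^2u_t+\sigma_tD\psi_t+\Gamma_t(u_t,\psi_t)\right]dt-\psi_t\,dW_t,\\
&Du_t=g_t\ \text{ at }0\text{ and }b,\qquad u_T=G.
\end{aligned}\right.
\end{equation}
In this section we assume $(\cA0)$, $(\cA1)$ and $|\sigma|,|\bar\sigma|\le K$. We take $g$ as in $(\cA^*)$(i) and $G\in L^2(\Omega,\sF_T;H^1)$. The nonlinearity satisfies the following condition.
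\begin{itemize}
\item[$(\cA3)$] $\Gamma$ is a predictable map from $H^2\times (H^1)^m$ to $H^0$, with $\Gamma(0,0)\in\cL^2(H^0)$ and, for constants $\mu,\ell\ge0$,
\[
\|\Gamma_t(u+y,\psi+z)-\Gamma_t(u,\psi)\|\le\mu\big(\|D^2y\|+\|Dz\|\big)+\ell\big(\|y\|_{H^1}+\|z\|\big).
\]
\end{itemize}
Define
\[
\nu=\frac{2K^4}{\kappa},\qquad \rho=\Big(1-\frac{\kappa^2}{4K^4}\Big)^{1/2}<1,\qquad \mu_0=\frac{1-\rho}{\nu^{-1}+\nu^{-1/2}}.
\]

\begin{thm}\label{thm-general}
If $\mu<\mu_0$, then \eqref{general} has a unique strong solution.
\end{thm}

For $\gamma\ge\nu$ we give $\cL^2(H^0)$ the equivalent norm $\|h\|_\gamma=\big(E\int_0^Te^{2\gamma t}\|h_t\|^2dt\big)^{1/2}$.

\subsection{Estimates for the heat equation}

\begin{lem}\label{heat}
For each $h\in\cL^2(H^0)$, the problem
\begin{equation}\label{model}
-du_t=(\nu D^2u_t+h_t)\,dt-\psi_t\,dW_t,\qquad Du_t=g_t\ \text{ at }0\text{ and }b,\qquad u_T=G
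\end{equation}
has a unique strong solution $(u^h,\psi^h)$. It lies in $\cH^2$ if $h\in\cL^2(H^1)$ and $(\cA^*)$\textup{(i)} holds. For $j\in\{0,1\}$ and $h,h'\in\cL^2(H^j)$, the difference $(y,z)=(u^h-u^{h'},\psi^h-\psi^{h'})$ satisfies
\begin{align}
\nu^2\|D^{j+2}y\|_\gamma^2+\nu\|D^{j+1}z\|_\gamma^2&\le\|D^j(h-h')\|_\gamma^2,\label{top}\\
\nu\gamma\big(\|y\|_\gamma^2+\|Dy\|_\gamma^2\big)+\gamma\|z\|_\gamma^2&\le\|h-h'\|_\gamma^2.\label{low}
\end{align}
\end{lem}

\begin{proof}
Write $\hat\phi(x)=\int_0^x\phi$. Then $(\hat g,\hat\cG)\in\cH^2$. Subtracting this pair from $(u,\psi)$ replaces $g$ by $0$, $G$ by $G-\hat g_T$, and $h$ by $h+\nu Dg-\hat\sG$. Since $\nu Dg-\hat\sG\in\cL^2(H^1)$, we may assume $g=0$.

Let $e_k$, $k\ge0$, be the orthonormal basis of $H^0$ proportional to $\cos(k\pi x/b)$. Put $\lambda_k=(k\pi/b)^2$ and $\phi^k=\int_0^b\phi e_k$. Let $N^i$ be the space of $\phi$ with $\sum_k(1+\lambda_k)^i|\phi^k|^2<\infty$. For each $i$ the functions $D^ie_k$ are orthogonal, with squared norms $\lambda_k^i$. Hence $N^i\subset H^i$, with equivalent norms, and
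\[
\|D^i\phi\|^2=\sum_k\lambda_k^i|\phi^k|^2,\qquad \phi\in N^i.
\]
Integration by parts shows that $N^1=H^1$, that $N^2=\{\phi\in H^2:D\phi\in H^1_0\}$, and that $(D^2\phi)^k=-\lambda_k\phi^k$ on $N^2$. Our hypotheses thus say that $h\in\cL^2(N^j)$ and $G\in L^2(\Omega;N^{j+1})$, with $j=0$ for the first assertion and $j=1$ for the second.

The coefficients of any strong solution satisfy the scalar equations
\begin{equation}\label{mode}
-du^k_t=(h^k_t-\nu\lambda_ku^k_t)\,dt-\psi^k_t\,dW_t,\qquad u^k_T=G^k.
\end{equation}
By martingale representation, \eqref{mode} has exactly one square-integrable solution, and
\[
u^k_t=E\Big[e^{-\nu\lambda_k(T-t)}G^k+\int_t^Te^{-\nu\lambda_k(r-t)}h^k_r\,dr\,\Big|\,\sF_t\Big].
\]
This proves uniqueness.

Put $c_k=\nu\lambda_k+\gamma$. It\^o's formula for $e^{2\gamma t}|u^k_t|^2$ gives
\[
E\int_0^Te^{2\gamma t}\big(2c_k|u^k_t|^2+|\psi^k_t|^2\big)\,dt\le e^{2\gamma T}E|G^k|^2+2E\int_0^Te^{2\gamma t}u^k_th^k_t\,dt.
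\]
Multiply by $c_k$ and use $2c_ku^kh^k\le c_k^2|u^k|^2+|h^k|^2$ to obtain
\begin{equation}\label{key}
E\int_0^Te^{2\gamma t}\big(c_k^2|u^k_t|^2+c_k|\psi^k_t|^2\big)\,dt\le c_ke^{2\gamma T}E|G^k|^2+E\int_0^Te^{2\gamma t}|h^k_t|^2dt=:r_k.
\end{equation}
Since $\int_0^Te^{-2\nu\lambda_kr}dr\le C/c_k$, the formula for $u^k$ and the inequalities of Cauchy--Schwarz and Doob also give
\[
c_kE\sup_t|u^k_t|^2\le Cr_k,
\]
with $C$ independent of $k$. Now $c_k$ is comparable to $1+\lambda_k$, and $\sum_k(1+\lambda_k)^jr_k<\infty$ by hypothesis. Therefore $\sum_k(u^k,\psi^k)e_k$ converges in $\cH^{j+1}$. Its first component lies in $\cL^2(N^2)$, so it satisfies the Neumann condition, and summing \eqref{mode} gives \eqref{model}.

The difference $(y,z)$ solves the problem with data $g=G=0$ and source $h-h'$. For \eqref{top}, multiply \eqref{key} by $\lambda_k^j$, use $c_k\ge\nu\lambda_k$, and sum. For \eqref{low}, sum \eqref{key} using $c_k\ge\gamma$ and $c_k\ge\nu(1+\lambda_k)$.
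\end{proof}

\subsection{The contraction (proof of Theorem \ref{thm-general})}

For $p\in\bR$ and $\zeta\in\bR^m$, the Cauchy--Schwarz inequality and the bound $a\le2K^2$ give
\begin{equation}\label{cordes}
\Big|\Big(\frac a2-\nu\Big)p+\sigma\zeta\Big|^2
\le\Big(1-\frac{|\bar\sigma|^2}{\nu}+\frac{a^2}{4\nu^2}\Big)\big(\nu^2p^2+\nu|\zeta|^2\big)
\le\rho^2\big(\nu^2p^2+\nu|\zeta|^2\big).
\end{equation}
Define $Rh=(\frac a2-\nu)D^2u^h+\sigma D\psi^h$. By \eqref{cordes} and \eqref{top} with $j=0$,
\begin{equation}\label{R}
\|Rh-Rh'\|_\gamma\le\rho\|h-h'\|_\gamma.
\end{equation}

A strong solution of \eqref{general} solves \eqref{model} with $h=(\frac a2-\nu)D^2u+\sigma D\psi+\Gamma(u,\psi)\in\cL^2(H^0)$. So, by the uniqueness in Lemma \ref{heat}, the strong solutions of \eqref{general} are exactly the pairs $(u^h,\psi^h)$ for which $h$ is a fixed point of
\[
\Phi h=Rh+\Gamma(u^h,\psi^h)
\]
in $\cL^2(H^0)$. By \eqref{R}, $(\cA3)$, \eqref{top} and \eqref{low}, the Lipschitz constant of $\Phi$ for $\|\cdot\|_\gamma$ is at most
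\[
\rho+\mu\big(\nu^{-1}+\nu^{-1/2}\big)+\ell\,\gamma^{-1/2}\big(1+\nu^{-1/2}\big).
\]
As $\mu<\mu_0$, this is less than one for large $\gamma$. Banach's fixed point theorem finishes the proof.\qed

\begin{rmk}
The fixed point satisfies $\|h\|_\gamma\le C\|\Phi0\|_\gamma$. For $g=0$, the bounds in the proof of Lemma \ref{heat} then give
\[
\|(u,\psi)\|_{\cH^1}\le C\big(\|G\|_{L^2(\Omega;H^1)}+\|\Gamma(0,0)\|_{\cL^2(H^0)}\big).
\]
This recovers \cite[Theorem 3.1]{BQ}, with an explicit $\mu_0$ and without continuity of $\sigma$ or $\bar\sigma$ in $x$.
\end{rmk}

\section{Proof of Theorem \ref{main}}

We first establish the chain rule needed for verification.

\begin{lem}\label{IW}
Let $(u,\psi)\in\cH^2$ satisfy $-du_t=q_t\,dt-\psi_t\,dW_t$ with $q\in\cL^2(H^1)$. Let $X$ be an adapted $[0,b]$-valued process on $[s,T]$ with
\[
dX_t=dA_t+\sigma_t(X_t)\,dW_t+\bar\sigma_t(X_t)\,dB_t,
\]
where $A$ is continuous and of finite variation. Then
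\begin{equation}\label{eqIW}
du_t(X_t)=\big(\tfrac12a_tD^2u_t+\sigma_tD\psi_t-q_t\big)(X_t)\,dt+Du_t(X_t)\,dA_t+dM_t,
\end{equation}
where $dM_t=(\psi_t+\sigma_tDu_t)(X_t)\,dW_t+(\bar\sigma_tDu_t)(X_t)\,dB_t$ defines a square-integrable martingale.
\end{lem}

\begin{proof}
Let
\[
P_n\phi(x)=\sum_{k=0}^n\phi(kb/n)\binom nk(x/b)^k(1-x/b)^{n-k}
\]
be the Bernstein polynomials. For $\phi\in C^i([0,b])$, one has $\|D^iP_n\phi\|_\infty\le\|D^i\phi\|_\infty$, and $D^iP_n\phi\to D^i\phi$ uniformly. Both facts are classical \cite[Section 6.3]{Davis}. They hold because $D^iP_n\phi$ is a binomial average of $i$th difference quotients of $\phi$, multiplied by $n!/((n-i)!\,n^i)\le1$.

Every term in the equation for $u$ is $H^1$-valued, so the equation may be evaluated at the points $kb/n$. Thus $P_nu_t(X_t)$ is a finite sum of products of a real It\^o process with a polynomial in $X_t$. The ordinary It\^o formula and product rule give \eqref{eqIW} for $(P_nu,P_n\psi,P_nq)$.

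Let $n\to\infty$. By the embedding $H^{i+1}\subset C^i$, the integrands converge to those of \eqref{eqIW}. The integrands against $dt$, against $dA$, and against $(dW,dB)$ are dominated by constant multiples of
\[
\|u_t\|_{H^3}+\|\psi_t\|_{H^2}+\|q_t\|_{H^1},\qquad \sup_r\|u_r\|_{H^2},\qquad \|u_t\|_{H^2}+\|\psi_t\|_{H^1},
\]
respectively. All three bounds are square integrable. Dominated convergence and the It\^o isometry give the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: existence and uniqueness.}
By $(\cA^*)$(ii), the map $\Gamma_t(u,\psi)=\bH_t(\cdot,Du)$ satisfies $(\cA3)$ with $\mu=0$ and $\ell=K_0$. Theorem \ref{thm-general} gives the unique strong solution $(u,\psi)=(u^{h^*},\psi^{h^*})$, where
\[
h^*=Rh^*+F,\qquad F=\bH(\cdot,Du).
\]

\textbf{Step 2: regularity.}
Since $u\in\cV$, we have $F\in\cL^2(H^1)$. Keep $F$ fixed. By \eqref{R}, $h^*$ is the only fixed point of $h\mapsto Rh+F$ in $\cL^2(H^0)$. By Lemma \ref{heat} and $(\cA2)$, this map also sends $\cL^2(H^1)$ into itself. For $h,h'\in\cL^2(H^1)$, with $(y,z)$ as in Lemma \ref{heat},
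\[
D(Rh-Rh')=\Big[\Big(\frac a2-\nu\Big)D^3y+\sigma D^2z\Big]+\Big[\frac12Da\,D^2y+D\sigma\,Dz\Big].
\]
Estimate the first bracket by \eqref{cordes} and \eqref{top} with $j=1$, and the second by \eqref{top} with $j=0$. This gives
\[
\|D(Rh-Rh')\|_\gamma\le\rho\|D(h-h')\|_\gamma+C\|h-h'\|_\gamma.
\]
Choose $\eps>0$ with $\rho+\eps C<1$. By the last inequality and \eqref{R}, the map $h\mapsto Rh+F$ is a contraction of $\cL^2(H^1)$ for the norm $\|h\|_\gamma+\eps\|Dh\|_\gamma$. Its fixed point there must be $h^*$. Hence $h^*\in\cL^2(H^1)$, and Lemma \ref{heat} gives $(u,\psi)\in\cH^2$.

\textbf{Step 3: verification.}
The drift $q=\frac12aD^2u+\sigma D\psi+F$ now lies in $\cL^2(H^1)$. Also $Du-g\in\cS^2(H^1)$, so by right continuity the Neumann conditions hold a.s.\ for all $t$.

Let $\theta$ be admissible, and apply Lemma \ref{IW} with $dA_t=\beta_t(X_t,\theta_t)\,dt+dL_t-dU_t$. The measures $dL$ and $dU$ charge only times at which $X$ is on the boundary, where $Du=g$. Therefore
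\begin{multline*}
\int_t^Tf_r(X_r,\theta_r)\,dr-\int_t^Tg_r(X_r)\,dL_r+\int_t^Tg_r(X_r)\,dU_r+G(X_T)\\
=u_t(X_t)+\int_t^T\Delta_r\,dr+M_T-M_t,
\end{multline*}
where
\[
\Delta_r=\beta_r(X_r,\theta_r)Du_r(X_r)+f_r(X_r,\theta_r)-\bH_r(X_r,Du_r(X_r))\ge0.
\]
The right side is an integrable variable plus a nonnegative one. So $J_t(\theta)$ is well defined in $(-\infty,\infty]$, and
\[
J_t(\theta)=u_t(X_t)+E\Big[\int_t^T\Delta_r\,dr\,\Big|\,\bar\sF_t\Big]\ge u_t(X_t).
\]

Since $Du\in\cV$, condition $(\cA^*)$(iii) provides the process $X^*$. For $\theta^*$ we have $\Delta=0$, and hence equality.

It remains to check that $\theta^*$ is admissible. Let $(X,L,U)$ and $(X',L',U')$ both solve \eqref{state} with this fixed control process. The reflection conditions give $(X-X')\,d(L-U-L'+U')\le0$. It\^o's formula for $|X-X'|^2$, the Lipschitz bounds in $(\cA2)$ and Gronwall's lemma then yield $X=X'$. It follows that $L-U=L'-U'$. Since the two barriers act on disjoint sets of times, $L=L'$ and $U=U'$.
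\end{proof}

\appendix
\section{The printed form of condition (ii) is insufficient}

We construct deterministic, time-independent data that satisfy the printed hypotheses of \cite[Theorem 2.1]{BQ} but whose strong solution is not in $\cH^2$. This justifies Remark \ref{rem-H}. Take $b=m=1$, $\sigma=0$ and $\bar\sigma=\sqrt2$.

\medskip\noindent\textbf{The data.}
Fix $\chi\in C_c^\infty((-1,1))$ with $0\le\chi\le1=\chi(0)$, and put $c=(4\sup|\chi''|)^{-1}\le1$. Starting from $\eps_1=1$, choose successively a negative power of two $\delta_n$, and then $\eta_n$ and $\eps_{n+1}$, so that
\[
4^n\delta_n\le c\,2^{-n}\eps_n^2,\qquad \eta_n=32^{-n}\delta_n,\qquad \eps_{n+1}=\eta_n^2/100.
\]
Let $h_n$ be the sawtooth function with $h_n(0)=0$ and slopes $4^n,-4^n,4^n,\dots$ on the successive dyadic cells of length $\delta_n$. Then $0\le h_n\le c\,2^{-n}\eps_n^2$. Put $w_n=-\sum_{k\le n}\int_0^xh_k$ and $w=\lim w_n\in C^1$, so that $|w-w_n|\le\eps_{n+1}$. Define
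\[
\bH(x,p)=1-\sqrt{1+(p-w(x))^2}+\sum_{n\ge1}h_n(x)\,\chi\Big(\frac{p-w(x)}{\eps_n}\Big).
\]
The sum vanishes for $|p-w|\ge1$, and its second derivative in $p$ is at most $1/4<2^{-3/2}$ in absolute value. Hence $\bH$ is concave and $1$-Lipschitz in $p$. It is the Hamiltonian for
\[
\Theta=[-1,1],\qquad \beta(x,\theta)=\theta,\qquad f(x,\theta)=\sup_p\{\bH(x,p)-\theta p\},\qquad \Pi=\partial_p\bH.
\]
Condition (iii) holds by the argument of \cite[Example 2.1]{BQ}, which uses only that the drift is bounded. Take $G=\int_0^xw$ and $g(x)=w(1)x$, which satisfy (i). Since $\bH(x,w(x))=-Dw(x)$, the strong solution is $(u,\psi)=(G,0)$.

\medskip\noindent\textbf{An estimate.}
For $v\in H^2$, let $E_n=\{x:|v(x)-w(x)|\le\eps_n\}$. We claim that
\begin{equation}\label{tube}
\sum_n16^n|E_n|\le C\big(1+\|D^2v\|^2\big).
\end{equation}
On a closed dyadic cell $I$ of length $\delta_n$, the function $w_n$ is quadratic with $|D^2w_n|\ge\frac23\,4^n$. Suppose $|E_{n+1}\cap I|\ge\eta_n$. Let $x_1$ and $x_3$ be the least and greatest points of $E_{n+1}\cap I$, and choose $x_2$ in this set at distance at least $\eta_n/3$ from both. Let $S(\phi)$ be the slope of the chord of $\phi$ over $[x_2,x_3]$ minus that over $[x_1,x_2]$. Since $|v-w_n|\le2\eps_{n+1}$ at the three points,
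\[
|S(v)|\le\int_{x_1}^{x_3}|D^2v|,\qquad |S(w_n)|\ge\frac{4^n}3(x_3-x_1),\qquad |S(v-w_n)|\le\frac{24\eps_{n+1}}{\eta_n}\le\frac{x_3-x_1}4.
\]
So the average of $|D^2v|$ over $[x_1,x_3]$ is at least $4^{n-1}$. The remaining cells meet $E_{n+1}$ in total measure at most $32^{-n}$. With $\mathcal M$ the uncentered maximal operator, it follows that
\[
|E_{n+1}|\le32^{-n}+\big|\{\mathcal M(D^2v)\ge4^{n-1}\}\big|.
\]
The Hardy--Littlewood inequality $\|\mathcal M\phi\|\le C\|\phi\|$ now gives \eqref{tube}.

\medskip\noindent\textbf{Conclusion.}
By \eqref{tube}, every $v\in H^2$ differs from $w$ almost everywhere. Differentiating term by term, we find that both $(D\bH)(\cdot,v)$ and $D[\bH(\cdot,v)]$ are bounded in absolute value by
\[
C(1+|Dv|)+\sum_n4^n\mathbf 1_{E_n}.
\]
The sets $E_n$ decrease, so the square of the last sum is at most $2\sum_n16^n\mathbf 1_{E_n}$. Hence
\[
\|\bH(\cdot,v)\|_{H^1}+\|(D\bH)(\cdot,v)\|\le C\big(1+\|v\|_{H^2}\big),
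\]
and the printed form of (ii) holds for every $v\in\cV$. On the other hand $w\notin H^2$, since $v=w$ would violate \eqref{tube}. Thus $u\notin\cL^2(H^3)$, and $(u,\psi)\notin\cH^2$.

\end{document}
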